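# Co-calibrated $G_2$-structures from rational curves: a classification, and a characterisation of the cuspidal cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubrov and Dunajski showed that the twistor $G_2$-structure on the space of plane cuspidal cubics is co-calibrated. We prove a converse and classify all co-calibrated $G_2$-structures given by the twistor construction, with no symmetry assumption. There are exactly six holomorphic local models and five Riemannian ones. Up to scale and coverings, the structure on $SU(2,1)/U(1)$ is the only complete Riemannian one that is neither flat nor nearly parallel.

## 1. Introduction

### Setting

Let $V_n$ be the irreducible $SL_2$-module of polynomials in $t$ of degree at most $n$. A prime denotes $\partial/\partial t$, and $d$ does not act on $t$.

A *$GL(2)$-structure* on a complex 7-manifold $M$ is given by local coframes $\omega=\sum_{k=0}^6\omega_kt^k$ with values in $V_6$, defined up to $PSL_2\times\mathbb C^*$. A *scale* is a reduction to $PSL_2$. Write $\omega_{ij}=\omega_i\wedge\omega_j$, and so on. A scale determines the $G_2$-structure
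$$g=\omega_0\omega_6-\tfrac16\omega_1\omega_5+\tfrac1{15}\omega_2\omega_4-\tfrac1{40}\omega_3^2,\qquad \phi=\frac{\phi_0}{120\sqrt{10}},$$
$$\phi_0=20\omega_{045}+20\omega_{126}-30\omega_{036}-5\omega_{135}+2\omega_{234}.$$
Up to the sign of $\phi$, these are the transvectant formulae of [DG, DD]. A *Riemannian* structure is defined in the same way on a smooth real 7-manifold, with $\bar\omega_k=(-1)^k\omega_{6-k}$ and group $SO(3)\times\mathbb R^*$. A *homothety* is an isomorphism of scaled structures after multiplying $\omega$ by a nonzero constant.

The torsion forms are defined by
$$d\phi=\tau_0\,{*\phi}+3\tau_1\wedge\phi+{*\tau_3},\qquad d{*\phi}=4\tau_1\wedge{*\phi}+\tau_2\wedge\phi .$$
The vanishing of $\tau_0$, $\tau_2$ or $\tau_3$ does not depend on the scale. *Co-calibrated* means $d{*\phi}=0$, that is, $\tau_1=\tau_2=0$.

Call the structure *twistorial* if
$$\omega\wedge\omega'\wedge d\omega=0\quad\text{for all }t. \tag{1}$$
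This holds on every complete family of rational contact curves with normal bundle $\mathcal O(5)^{\oplus2}$ in a contact threefold. It also holds on the solution space of every seventh-order ODE with vanishing generalised Wilczynski invariants (see [B2, DT, DG] for these constructions). Indeed, in both cases $\omega$, viewed on $M\times\mathbb P^1$, is a multiple of the pull-back of a contact form in dimension three. Hence $\omega\wedge(dt\wedge\omega'+d\omega)^2=0$, and the $dt$-component of this equation is (1).

If there are local adapted coframes with $\omega\wedge d\omega=0$ for all $t$, the structure is a *Veronese web* [GZ, K].

### Previous results

- Doubrov and Dunajski [DD, Theorem 1.1] proved that the space $\mathcal C=SL(3,\mathbb C)/\mathbb C^*$ of cuspidal cubics is co-calibrated, with Riemannian form $SU(2,1)/U(1)$. They also showed that, among the projective orbits of the curves $y^p=x^q$, only this one has vanishing Wilczynski invariants.
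- Dunajski and Godliński [DG] expressed the vanishing of the torsion components in terms of the ODE. Using computer algebra, they classified the case $\tau_3=0$. It consists of the flat structure, one closed structure, and Bryant's nearly parallel structure [B1] on the Berger space $SO(5)/SO(3)$, whose complexification we denote by $\mathcal B$.
- Godliński and Nurowski [GN] studied analogous questions in dimension five.

I know of no earlier classification of the co-calibrated structures with $\tau_3\ne0$, which is the case containing the cuspidal cubics.

### New results

**Theorem 1.** *Let $M$ be connected, with a holomorphic or Riemannian twistorial structure such that $\tau_2=0$. Exactly one of the following holds.*

*(a) $\tau_0\equiv0$, and the structure is a Veronese web.*

*(b) $\tau_0$ is nowhere zero, $\tau_3\equiv0$, and $M$ is locally isomorphic to the Berger space.*

*(c) $\tau_0$ and $\tau_3$ are nowhere zero, and $M$ is locally isomorphic to the space of cuspidal cubics (to $SU(2,1)/U(1)$ in the Riemannian case).*

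*Conversely, every Veronese web has $\tau_0=\tau_2=0$.*

So the cuspidal cubics are characterised by $\tau_2=0$, $\tau_0\not\equiv0$, $\tau_3\not\equiv0$. Homogeneity and the existence of a co-calibrated scale are consequences of these conditions.

For $q=0,1,2,3$ consider the spaces of rational functions $y=P/Q$,
$$\mathcal R_q=\{[P:Q]\in\mathbb P(V_{6-q}\oplus V_q):\operatorname{Res}(P,Q)\ne0\},\qquad \omega=\frac{Q\,dP-P\,dQ}{\operatorname{Res}(P,Q)^{1/3}}. \tag{2}$$
Here Res is the resultant of binary forms, and the cube root is chosen locally. The space $\mathcal R_0$ is flat.

**Theorem 2.** *The six structures $\mathcal B,\mathcal C,\mathcal R_0,\mathcal R_1,\mathcal R_2,\mathcal R_3$ are twistorial and co-calibrated. Every connected holomorphic twistorial structure with a co-calibrated scale is locally homothetic to exactly one of them.*

For $f\in V_n$ put $f^\dagger(t)=t^n\overline{f(-1/\bar t)}$. Define $\mathcal R_2^{\mathbb R}\subset\mathcal R_2$ by $P^\dagger=P$, $Q^\dagger=Q$, and define $\mathcal R_3^{\mathbb R}\subset\mathcal R_3$ by $Q=P^\dagger$.

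**Theorem 3.** *Every connected Riemannian twistorial structure with a co-calibrated scale is locally homothetic to exactly one of*
$$\mathbb R^7,\qquad SO(5)/SO(3),\qquad SU(2,1)/U(1),\qquad \mathcal R_2^{\mathbb R},\qquad \mathcal R_3^{\mathbb R},$$
*and all five occur. If the metric is complete, only the first three occur, and the universal cover of $M$ is homothetic to that of the model.*

The families of curves in (2) are classical, and I recall $\mathcal R_3$, with its normalisation by the resultant, as an example in [DG]. What is new is the rigidity in Theorem 1, the completeness of the lists, and the global statement. Case (b) of Theorem 1 recovers part of [DG].

The proofs use Cartan's method of equivalence. They rest on a normalisation of the torsion in which the Bianchi identity can be solved by hand.

## 2. A normal form for the torsion

Identify $\mathfrak{sl}_2$ with $V_2$, acting on $V_n$ by $\gamma\cdot u=\gamma u'-\frac n2\gamma'u$. Products of forms in such expressions are wedge products. Let $W=\langle\omega_0,\dots,\omega_6\rangle\cong V_6$.

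The third transvectant of $\omega$ with itself is a multiple of
$$B=\tfrac12\,\omega\wedge\omega'''-\omega'\wedge\omega''=\sum_{k=0}^6 B_kt^k,$$
where
$$\begin{gathered}
B_0=3\omega_{03}-2\omega_{12},\qquad B_1=12\omega_{04}-3\omega_{13},\qquad B_2=30\omega_{05}-3\omega_{23},\\
B_3=60\omega_{06}+10\omega_{15}-4\omega_{24},\\
B_4=30\omega_{16}-3\omega_{34},\qquad B_5=12\omega_{26}-3\omega_{35},\qquad B_6=3\omega_{36}-2\omega_{45}.
\end{gathered}$$

Let $[f]_{-1}$ be the coefficient of $t^{-1}$ in the expansion of $f$ at infinity. We write elements of $V_4^*$ as $m=\sum_{k=1}^5m_kt^{-k}$, acting by $f\mapsto[mf]_{-1}$. The *rank* of $m$ is the rank of the symmetric form $[mf_1f_2]_{-1}$ on $V_2$. It is $SL_2$-invariant.

With the convention that symbols with indices out of range are zero, define
$$a=\sum_{n=0}^5a_nt^n,\qquad a_0=\sum_k\Big(1-\frac k6\Big)m_k\omega_k,\qquad a_n=\sum_km_k\omega_{k+n}\quad(n\ge1).$$
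Then
$$a-m\omega=-\tfrac16\sum_k k\,m_k\omega_k+O(t^{-1}). \tag{3}$$

The elements $1,t,-t^2\in\mathfrak{sl}_2$ induce derivations $X,H,Y$ on expressions in $\omega$ and $m$:
$$\begin{aligned}
X\omega_k&=(k+1)\omega_{k+1},& H\omega_k&=(k-3)\omega_k,& Y\omega_k&=(7-k)\omega_{k-1},\\
Xm_k&=-(k-1)m_{k-1},& Hm_k&=(3-k)m_k,& Ym_k&=-(5-k)m_{k+1}.
\end{aligned}$$
"Weight" will mean eigenvalue of $H$. If $Yu_0=0$ and $u_0$ has weight $-n/2$, then $e^{tX}u_0$ is the unique equivariant $V_n$-valued expression with constant term $u_0$. One has $a=e^{tX}a_0$ and $Ya_0=5m_1\omega_0$. Therefore $a\wedge\omega$ is $V_6$-valued and equivariant.

**Lemma 4.** *For a twistorial structure there are a unique $V_2$-valued 1-form $\Gamma$, a unique 1-form $A$, and unique functions $\lambda,\kappa,m$ with values in $V_0,V_2,V_4^*$ such that*
$$D\omega:=d\omega+\Gamma\cdot\omega+A\wedge\omega=\lambda B+\kappa\cdot B+a\wedge\omega. \tag{4}$$

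*Proof.* Let $\mathcal E\subset W\otimes\mathcal O_{\mathbb P^1}$ be the subbundle spanned by $\omega$ and $\omega'$. The two partial derivatives of the homogenised $\omega$ give $\mathcal E\cong V_1\otimes\mathcal O(-5)$. The quotient $W/\mathcal E$ is dual to the bundle of sextics with a double root at $t$, so it is $V_4\otimes\mathcal O(2)$. Thus there is an equivariant exact sequence
$$0\to\mathcal O(-10)\to\mathcal E\wedge W\to V_1\otimes V_4\otimes\mathcal O(-3)\to0. \tag{5}$$

Condition (1) says that $d\omega$ takes values in $\mathcal T=H^0((\mathcal E\wedge W)(6))$. By (5), $\mathcal T$ embeds in
$$V_1\otimes V_4\otimes V_3=V_0\oplus2V_2\oplus2V_4\oplus2V_6\oplus V_8.$$
It also lies in $\Lambda^2W\otimes V_6=(V_2\oplus V_6\oplus V_{10})\otimes V_6$, which contains $V_2$ only once. Hence $\dim\mathcal T\le37$.

The equivariant map
$$(\Gamma,A,\lambda,\kappa,m)\longmapsto-\Gamma\cdot\omega-A\wedge\omega+\lambda B+\kappa\cdot B+a\wedge\omega$$
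takes values in $\mathcal T$, because $B'=\frac12(\omega\wedge\omega''''-\omega'\wedge\omega''')$. Its source has dimension $21+7+1+3+5=37$, so it suffices to prove injectivity.

The types $V_0$ and $V_2$ occur in the source only as $\lambda$ and $\kappa$, and they have nonzero images. So $\lambda=\kappa=0$ on the kernel. Then $\Gamma\wedge\omega\wedge\omega'=0$, which gives $\Gamma\in H^0(\mathcal E(2))=0$. Finally $A-a=f(t)\omega$ for a polynomial $f$, and $f=0$ because $\deg a\le5$. Thus $a_1=0$, so $m=0$ and $A=0$. ∎

By uniqueness and equivariance, $(\Gamma,A)$ is a connection and $\lambda,\kappa,m$ are tensors. We write $D$ for the exterior covariant derivative. Under $\omega\mapsto f\omega$ the three tensors are divided by $f$, and $A\mapsto A-df/f$. In particular $D\lambda=d\lambda-\lambda A$.

**Lemma 5.** *In any scale, $\tau_1=-A$, and $\tau_0,\tau_2,\tau_3$ are the images of $\lambda,\kappa,m$ respectively under injective linear maps.*

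*Proof.* The form $*\phi$ is a nonzero constant multiple of the invariant form
$$\psi_0=\omega_{1245}-3\omega_{0345}-3\omega_{1236}+6\omega_{0246}-15\omega_{0156}.$$
Let $T$ be the right side of (4), and let $\partial_T$ be the antiderivation $\omega_k\mapsto T_k$. Then
$$d\phi_0=-3A\wedge\phi_0+\partial_T\phi_0,\qquad d\psi_0=-4A\wedge\psi_0+\partial_T\psi_0 .$$

The forms $\tau_0,\tau_1,\tau_2,\tau_3$ lie in the $SL_2$-modules $V_0$, $V_6$, $V_2\oplus V_{10}$ and $V_4\oplus V_8\oplus V_{12}$. By Schur's lemma, $\lambda,\kappa,m$ contribute only to $\tau_0,\tau_2,\tau_3$ respectively. It remains to see that each contribution is nonzero.

Let $T_k^{ij}$ be the coefficient of $\omega_{ij}$ in $T_k$. The coefficient of $\omega_{1245}$ in $\partial_T\phi_0$ is
$$20T_0^{12}+20T_6^{45}+5T_3^{24}-2T_3^{15}.$$
It equals $-120$ for $T=B$, and $-3$ for $T=a\wedge\omega$ with $m=t^{-3}$. The coefficient of $\omega_{12345}$ in $\partial_T\psi_0$ is
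$$-3T_0^{12}+3T_6^{45}-T_1^{13}-T_2^{23}+T_4^{34}+T_5^{35}.$$
For $T=\kappa\cdot B$ with $\kappa=t$ we have $T_k=(k-3)B_k$, and this coefficient is $-54$. ∎

Thus $\tau_2=0$ means $\kappa=0$, and co-calibrated means $\kappa=A=0$.

## 3. The Bianchi identity

Put $R=e^{tX}R_0=R_0+R_1t+R_2t^2$, where
$$R_0=-90\omega_{05}+30\omega_{14}-18\omega_{23},\qquad R_1=-540\omega_{06}+60\omega_{15}-12\omega_{24}.$$
Put $S=e^{tX}S_0$, where the coefficients of $m_k$ in $S_0$ and in $S_1=XS_0$ are as follows.

| $k$ | $S_0$ | $S_1$ |
|---|---|---|
| 1 | $3\omega_{03}-2\omega_{12}$ | $4\omega_{04}-\omega_{13}$ |
| 2 | $8\omega_{04}-2\omega_{13}$ | $14\omega_{05}+\frac23\omega_{14}-2\omega_{23}$ |
| 3 | $13\omega_{05}-\frac13\omega_{14}-\omega_{23}$ | $24\omega_{06}+\frac{22}3\omega_{15}-\frac83\omega_{24}$ |
| 4 | $18\omega_{06}+\frac43\omega_{15}-\frac23\omega_{24}$ | $14\omega_{16}+\frac23\omega_{25}-2\omega_{34}$ |
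| 5 | $3\omega_{16}-\frac13\omega_{25}$ | $4\omega_{26}-\omega_{35}$ |

Both $R_0$ and $S_0$ have weight $-1$ and are killed by $Y$. So $R$ and $S$ are equivariant and $V_2$-valued. Next put
$$\begin{aligned}
\Pi_1&=m_1\omega_3+4m_2\omega_4+10m_3\omega_5+20m_4\omega_6,\\
\Pi_2&=-m_1\omega_2-2m_2\omega_3-2m_3\omega_4+5m_5\omega_6,\\
\Pi_3&=\tfrac13(5m_1\omega_1+4m_2\omega_2-4m_4\omega_4-5m_5\omega_5),\\
\Pi_4&=-5m_1\omega_0+2m_3\omega_2+2m_4\omega_3+m_5\omega_4,\\
\Pi_5&=-20m_2\omega_0-10m_3\omega_1-4m_4\omega_2-m_5\omega_3 .
\end{aligned}$$
These satisfy $X\Pi_1=0$ and $Y\Pi_k=-(5-k)\Pi_{k+1}$, so they transform like the $m_k$. Finally define 1-forms $N_j$ by
$$N=\tfrac12m^2\omega-ma=\sum_{j\in\mathbb Z}N_jt^{-j}.$$

**Proposition 6.** *Suppose $\kappa=0$, and let $\Omega$ be the curvature of $\Gamma$. Then*
$$D\lambda=0,\qquad \Omega=\lambda^2R+\lambda S. \tag{6}$$
*If also $dA=0$, then*
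$$Dm_k=\tfrac92\lambda\Pi_k+N_k\qquad(1\le k\le5). \tag{7}$$

*Proof.* The Bianchi identity is
$$\Omega\cdot\omega+dA\wedge\omega=D(\lambda B+a\wedge\omega).$$
After substituting (4), this is at each point an inhomogeneous linear system for $(\Omega,dA,D\lambda,Dm)$. We first show that (6), (7) and $dA=0$ give a solution. We then study the homogeneous system.

**Step 1: a particular solution.** Let $\partial$ be the antiderivation of $\mathbb C[\lambda,m_1,\dots,m_5]\otimes\Lambda W$ with
$$\partial\lambda=0,\qquad\partial\omega=\lambda B+a\wedge\omega,\qquad\partial m_k=\tfrac92\lambda\Pi_k+N_k .$$
We must prove
$$\lambda\,\partial B+\partial a\wedge\omega-\lambda\,a\wedge B=(\lambda^2R+\lambda S)\cdot\omega. \tag{8}$$
The coefficients of $\lambda^2$ and $\lambda$ are equivariant, so they need only be compared at $t=0$.

*The coefficient of $\lambda^2$.* The two sides are $\partial_BB_0$ and $R_0\wedge\omega_1-3R_1\wedge\omega_0$. Both equal $-90\omega_{015}+36\omega_{024}-18\omega_{123}$.

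*The coefficient of $\lambda$.* At $\lambda=0$ we have $\partial B_0=2a_0\wedge B_0+a_1\wedge\omega_{02}+5a_2\wedge\omega_{01}$. With $C=\frac92\sum_j(1-\frac j6)\Pi_j\wedge\omega_j$, the required identity is therefore
$$a_0\wedge B_0+a_1\wedge\omega_{02}+5a_2\wedge\omega_{01}+\Big(C+\sum_k\big(1-\tfrac k6\big)m_kB_k\Big)\wedge\omega_0=S_0\wedge\omega_1-3S_1\wedge\omega_0 .$$
It holds, the coefficients of $m_k$ being as follows.

| $k$ | $C$ modulo $\omega_0$ | each side |
|---|---|---|
| 1 | $0$ | $0$ |
| 2 | $-15\omega_{14}+9\omega_{23}$ | $-10\omega_{014}+6\omega_{023}$ |
| 3 | $-45\omega_{15}+9\omega_{24}$ | $-35\omega_{015}+8\omega_{024}-\omega_{123}$ |
| 4 | $-75\omega_{16}-3\omega_{25}+6\omega_{34}$ | $-60\omega_{016}-2\omega_{025}+6\omega_{034}-\frac23\omega_{124}$ |
| 5 | $-15\omega_{26}+3\omega_{35}$ | $-12\omega_{026}+3\omega_{035}-\frac13\omega_{125}$ |

*The terms without $\lambda$.* Set $\lambda=0$. We need $\partial a\wedge\omega=0$. Write $N=N^++\partial m+N^-$, where $N^+$ is a polynomial and $N^-=O(t^{-6})$. Since $N\wedge\omega=-ma\wedge\omega$, we have $\partial(m\omega)=-(N^++N^-)\wedge\omega$. Hence
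$$\Phi:=\partial a+N^+\wedge\omega=\partial(a-m\omega)-N^-\wedge\omega .$$
The first expression is polynomial in $t$. By (3), the second has no positive powers of $t$. So $\Phi$ is independent of $t$, and evaluating at $t=0$ gives
$$6\Phi=\sum_{j=0}^6(6-j)\,(N_j\wedge\omega_j+m_j\,\partial\omega_j).$$
Substitute
$$N_j=\sum_{k,l}m_km_l\big(\tfrac12-\mathbf 1_{k>j}\big)\omega_{k+l-j}-m_ja_0,\qquad \partial\omega_k=a_0\wedge\omega_k+\sum_{j<k}\sum_lm_l\,\omega_{k+l-j}\wedge\omega_j .$$
The terms containing $a_0$ cancel, leaving
$$6\Phi=\sum_{k,l,j}m_km_l\Big(\frac{6-j}2-\max(k-j,0)\Big)\,\omega_{k+l-j}\wedge\omega_j .$$
Symmetrised in $k$ and $l$, the bracket becomes $\frac14(12-k-l-|k-j|-|l-j|)$. This is invariant under $j\mapsto k+l-j$, while the 2-form changes sign. So $\Phi=0$. Thus $\partial a=-N^+\wedge\omega$, and (8) is proved.

**Step 2: the homogeneous system.** Let $\hat\Omega,\xi,\eta_k$ be the differences between the actual $\Omega,D\lambda,Dm_k$ and the values in (6) and (7). Then
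$$\hat\Omega\cdot\omega+dA\wedge\omega=\xi\wedge B+a_\eta\wedge\omega, \tag{9}$$
where $a_\eta$ is $a$ with each $m_k\omega_i$ replaced by $\eta_k\wedge\omega_i$. Wedging with $\omega$ gives
$$(\hat\Omega-\xi\wedge\omega'')\wedge\omega\wedge\omega'=0. \tag{10}$$

The solutions of the linear system (9) form an $SL_2$-module. If one has $\xi\neq0$, then by irreducibility of $W$ one has $\xi=\omega_0$. Give $\omega_k$ degree $k$ and $t$ degree $-1$. Taking the homogeneous part of (10), we may assume that
$$\hat\Omega=r_2\omega_{02}+t(r_3\omega_{03}+p_2\omega_{12})+t^2(r_4\omega_{04}+p_3\omega_{13}).$$
At $t=1$, equation (10) says that $\hat\Omega(1)$ and $\omega_0\wedge\omega''(1)$ agree on the sextics $f_j=t^j(t-1)^2$, $0\le j\le4$. The pairs $(f_1,f_3)$ and $(f_1,f_2)$ give $p_3=p_2=0$. The pairs $(f_0,f_j)$ for $j=4,3,2,1$ then give
$$r_4=2,\qquad r_3-2r_4=2,\qquad r_2-2r_3+r_4=2,\qquad r_3-2r_2=2 .$$
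The first three force $r_3=6$ and $r_2=12$, contradicting the fourth. So $\xi=0$.

Now (10) gives $\hat\Omega\in H^0((\mathcal E\wedge W)(2))$, which is zero by (5). This proves (6).

If $dA=0$, then (9) reduces to $a_\eta\wedge\omega=0$. Using (3), its coefficients of $t^0$ and $t^6$ give
$$\sum_k(6-k)\,\eta_k\wedge\omega_k\wedge\omega_0=0,\qquad\sum_kk\,\eta_k\wedge\omega_k\wedge\omega_6=0 .$$
Write $\eta_k=\sum_i\eta_{ki}\omega_i$. Then $\eta_{k0}=\eta_{k6}=0$, and for $1\le i,k\le5$,
$$(6-k)\eta_{ki}=(6-i)\eta_{ik},\qquad k\,\eta_{ki}=i\,\eta_{ik}.$$
Hence $\eta_{ki}=0$ for $i\ne k$. The component $\eta_{kk}$ has weight $6-2k$. So the solutions $\eta$ form a submodule of $W\otimes V_4^*=V_2\oplus V_4\oplus\dots\oplus V_{10}$ with only even weights. Each of these summands contains the weight $1$, so $\eta=0$. This proves (7). ∎

**Corollary 7.** *A co-calibrated twistorial structure is analytic. Its germ at a point is determined up to isomorphism by the value of $(\lambda,m)$ in one frame at that point.*

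*Proof.* This is Cartan's standard argument. On the bundle of frames of the scale, $\vartheta=(\omega,\Gamma)$ is a coframe. Put $u=(\lambda,m)$. Equations (4), (6) and (7) take the form
$$d\vartheta^i=-\tfrac12c^i_{jk}(u)\,\vartheta^j\wedge\vartheta^k,\qquad du=e_i(u)\,\vartheta^i,$$
with universal polynomials $c^i_{jk}$ and $e_i$.

Take exponential coordinates $x$ for $\vartheta$, and a constant vector $v$. The functions $u(sx)$ and $w(s)=s\,\vartheta_{sx}(v)$ satisfy
$$\dot u=e_i(u)x^i,\qquad\dot w^i=v^i-c^i_{jk}(u)x^jw^k,\qquad w(0)=0.$$
So $u$ and $\vartheta$ are analytic in $x$ and are determined by $u(0)$. A local diffeomorphism of frame bundles preserving $\vartheta$ descends to a local isomorphism of the structures. ∎

## 4. The models

### The Berger space

For the principal $\mathfrak{sl}_2$ we have $\mathfrak{so}_5=\mathfrak{sl}_2\oplus V_6$. The $V_6$-component of the Maurer–Cartan equation is $d\omega+\Gamma\cdot\omega=\lambda B$, since $B$ spans the invariants in $\Lambda^2W\otimes V_6$. The pair is not symmetric, so $\lambda\ne0$. Here $A=\kappa=m=0$.

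### Cuspidal cubics

Let $\sigma$ be the Maurer–Cartan form of $SL_3$. The structure found in [DD] is
$$\omega=2\sigma^2_3-3\sigma^1_3t+2\sigma^2_1t^2+(\sigma^3_3+2\sigma^2_2-3\sigma^1_1)t^3-3\sigma^1_2t^4+\sigma^3_1t^5+\sigma^3_2t^6 .$$
With $h=\sigma^1_1-\sigma^2_2$, the equation $d\sigma=-\sigma\wedge\sigma$ gives
$$\begin{aligned}
d\omega_0&=(\omega_3+3h)\wedge\omega_0-\tfrac13\omega_{12},& d\omega_6&=-(\omega_3+3h)\wedge\omega_6-\tfrac13\omega_{45},\\
d\omega_1&=(\omega_3+2h)\wedge\omega_1+\tfrac12\omega_{04},& d\omega_5&=-(\omega_3+2h)\wedge\omega_5+\tfrac12\omega_{26},\\
d\omega_2&=h\wedge\omega_2-\omega_{05},& d\omega_4&=-h\wedge\omega_4-\omega_{16},\\
d\omega_3&=-\tfrac12\omega_{06}-\tfrac43\omega_{15}+\tfrac56\omega_{24}.
\end{aligned}$$
These equations are (4) with
$$\Gamma=-\tfrac3{10}\omega_2+\big(h+\tfrac1{10}\omega_3\big)t-\tfrac3{10}\omega_4t^2,\qquad A=\kappa=0,\qquad\lambda=\tfrac1{60},\qquad m=\tfrac32t^{-3}. \tag{11}$$
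By Lemma 5, this recovers the co-calibration proved in [DD].

### Rational functions

Suppose that a coframe satisfies $d\omega=b\wedge\omega$, where $b$ is the polynomial part of $\mu\omega$ for a series $\mu=\sum_{k\ge1}\mu_kt^{-k}$. Comparing $b$ with $a$ shows that (4) holds with
$$\Gamma=\lambda=\kappa=0,\qquad m_k=\mu_k\ \ (1\le k\le5),\qquad A=-\tfrac16[\mu\omega']_{-1}. \tag{12}$$

**Proposition 8.** *The structure (2) is twistorial, with $A=\kappa=\lambda=0$, and $m$ has rank $q$ everywhere. Every element of $V_4^*$ is the value of $m$ in some frame of a constant rescaling of some $\mathcal R_q$.*

*Proof.* The case $q=0$ of the first assertion is clear. Möbius transformations of $t$ act by automorphisms, so we may work in the chart where $Q$ is monic of degree $q$.

Since $P$ and $Q$ are coprime, $\tilde\omega=Q\,dP-P\,dQ$ is a coframe. Choose polynomials with $UP+VQ=1$ and $\deg U<q$. Then
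$$d\tilde\omega=2\,dQ\wedge dP=b\wedge\tilde\omega,\qquad b=2(U\,dP+V\,dQ)=\frac{2U}Q\,\tilde\omega+2\,\frac{dQ}Q .$$
As $dQ/Q=O(t^{-1})$, formula (12) applies to $\tilde\omega$ with $\mu=2U/Q$.

Where $Q$ has simple roots $z$, we have $dz=-(dQ)(z)/Q'(z)$. Hence
$$-3\tilde A=\sum_z\frac{\tilde\omega'(z)}{P(z)Q'(z)}=\sum_zd\log\big(P(z)\big)-\sum_z\frac{(dQ')(z)}{Q'(z)}=d\log\operatorname{Res}(P,Q).$$
The last sum vanishes because it equals $[dQ'/Q]_{-1}$ and $\deg dQ'\le q-2$. The identity extends to the whole chart by continuity. So $A=0$ for $\omega=\operatorname{Res}^{-1/3}\tilde\omega$.

The form $[2Uf_1f_2/Q]_{-1}$ is nondegenerate on $\mathbb C[t]/(Q)$, because $U$ is a unit there. Since $V_2$ surjects onto this ring, $m$ has rank $q$.

Conversely, let $m\ne0$. If $m$ has rank 3, there is a monic cubic $Q$ with $[t^iQm]_{-1}=0$ for $i=0,1,2$. If the rank is smaller, then after a Möbius transformation there is a monic quadratic $Q$ with this property. In both cases $Qm=2U+O(t^{-4})$ for a polynomial $U$ with $\deg U<\deg Q$. Hence $m=2U/Q+O(t^{-6})$.

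Reduce $U/Q$ to lowest terms, and let $P$ be the inverse of $U$ modulo $Q$, of degree less than $\deg Q$. Then $[P:Q]$ realises $m$ up to a nonzero constant, which a constant rescaling removes. ∎

**Example.** Not every Veronese web has a co-calibrated scale. On $\mathbb C\times V_5$, with coordinates $(z,P)$, take $\omega=dz+(t-z)\,dP$. Then $d\omega=dP\wedge\omega$, and (12) applies with $\mu=1/(t-z)$. It gives $A=-\frac16\sum_jz^j\,dP_j$, which is not closed. So the hypothesis of Theorem 1 is strictly weaker than that of Theorem 2.

### Riemannian forms

The reality condition is $\omega^\dagger=\omega$. The map $\dagger$ is complex conjugation of coefficients followed by an element of $SL_2$. It therefore preserves the decomposition in Lemma 4, which has rational coefficients. So in the Riemannian case $\Gamma$ is an $SO(3)$-connection, $A$ and $\lambda$ are real, and $\bar m_k=(-1)^{k+1}m_{6-k}$.

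In the basis $1+t^2,\ i(1-t^2),\ 2it$ of $V_2$, the forms $[mf_1f_2]_{-1}$ with $m$ real are exactly the real traceless symmetric matrices. Each real $m$ is therefore $SO(3)$-equivalent to one of the form
$$(m_1,\dots,m_5)=(x,0,y,0,x),\qquad x,y\in\mathbb R, \tag{13}$$
whose matrix is $\operatorname{diag}(2y+2x,\,2y-2x,\,-4y)$.

The Riemannian forms of $\mathcal R_0$ and $\mathcal B$ are $\mathbb R^7$ and $SO(5)/SO(3)$.

For $\mathcal C$, the condition $\omega^\dagger=\omega$ holds on the special unitary group of the Hermitian form $\operatorname{diag}(3,2,-1)$. A diagonal matrix conjugates this group to the $SU(2,1)$ used in [DD]. Diagonal conjugation preserves every monomial of $g$ and $\phi$, so we obtain their $G_2$-structure on $SU(2,1)/U(1)$.

The sets $\mathcal R_2^{\mathbb R}$ and $\mathcal R_3^{\mathbb R}$ are open in real forms $\mathbb{RP}^7$ of $\mathbb P^7$. We have $(f_1f_2)^\dagger=f_1^\dagger f_2^\dagger$, $f^{\dagger\dagger}=(-1)^nf$ on $V_n$, and $\operatorname{Res}(P^\dagger,Q^\dagger)=\overline{\operatorname{Res}(P,Q)}$. It follows that, on both sets, the resultant is real and $Q\,dP-P\,dQ$ is fixed by $\dagger$. With the real cube root, (2) is thus a co-calibrated Riemannian structure.

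## 5. Proofs of the theorems

**Proposition 9.** *If $A=\kappa=0$ and $\lambda\ne0$, then at each point either $m=0$, or $m=90\lambda\,t^{-3}$ in a suitable frame.*

*Proof.* We have $D^2m_1=(\Omega\cdot m)_1=2m_1\Omega_1+4m_2\Omega_2$. Expand
$$D\big(\tfrac92\lambda\Pi_1+N_1\big)-2m_1\Omega_1-4m_2\Omega_2=0$$
using (4), (6) and (7), and let $I(\lambda,m)$ be the coefficient of $\omega_{36}$. This is a universal homogeneous cubic polynomial of weight $-1$. It vanishes in every frame of every co-calibrated twistorial structure.

By Proposition 8, $I(0,m)=0$ for all $m$. By weight, the only monomials that can occur in $I$ are then $\lambda^2m_4$, $\lambda m_3m_4$ and $\lambda m_2m_5$. The first arises only from
$$\tfrac92\lambda^2\Big(\tfrac92\big(\Pi_1\wedge\omega_3+20\,\Pi_4\wedge\omega_6\big)+20\,m_4B_6\Big),$$
and its coefficient is $\frac92\big(\frac92(-20+40)+60\big)=675$. So there are universal constants $\alpha,\beta$ such that
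$$675\lambda m_4+\alpha\,m_3m_4+\beta\,m_2m_5=0 \tag{14}$$
on the whole $SL_2(\mathbb C)$-orbit of $m$. In the Riemannian case this uses the Zariski density of $SO(3)$ in $PSL_2(\mathbb C)$.

Suppose $m\ne0$, and identify $m$ equivariantly with the binary quartic
$$[m(t)(t-z)^4]_{-1}=m_5-4m_4z+6m_3z^2-4m_2z^3+m_1z^4 .$$

If the quartic has a simple root, move it to $0$, so that $m_5=0\ne m_4$. The flow of $Y$ then fixes $m_4$ and $m_5$, and can be used to make $m_3=0$. This contradicts (14).

If the quartic is a fourth power, its orbit contains $(c,c,c,c,c)$ for every $c\neq0$. Then $675\lambda+(\alpha+\beta)c=0$ for every $c\ne0$, which is impossible.

So the quartic has two double roots, and we may take $m=m_3t^{-3}$ with $m_3\neq0$. Applying $X$ to (14) at this point gives $675\lambda+\alpha m_3=0$. This relation also holds for the cuspidal cubics, where $m_3=90\lambda$ by (11). Hence $\alpha=-15/2$, and $m_3=90\lambda$ in general.

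In the Riemannian case, $m$ and $90\lambda t^{-3}$ are thus real symmetric matrices with the same characteristic polynomial. So they are $SO(3)$-equivalent. ∎

**Proof of Theorem 1.** By Lemma 5, $\kappa=0$. By (6), $\lambda$ is parallel, so it vanishes everywhere or nowhere.

If $\lambda\equiv0$, then $\Omega=0$ by (6). Choose a local coframe with $\Gamma=0$. Then $d\omega=(a-A)\wedge\omega$, which gives (a).

If $\lambda$ is nowhere zero, choose the scale in which $\lambda=1/60$. Then $D\lambda=0$ gives $A=0$. By Proposition 9, at each point $(\lambda,m)$ agrees in some frame with its value on a rescaled Berger space or on the cuspidal cubics. Corollary 7 gives a local isomorphism with that model. The two alternatives hold on disjoint open sets, so one of them holds on all of $M$. By Lemma 5, they are (b) and (c).

For the converse, $\{T\in\mathcal T:T\wedge\omega=0\}$ is a submodule of $\mathcal T$ containing neither $B$ nor $B'$. Since $V_0$ and $V_2$ occur only once in $\mathcal T$, its elements have $\lambda=\kappa=0$. ∎

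**Proof of Theorem 2.** By Section 4 and Lemma 5, the six models are twistorial and co-calibrated. They are distinguished at every point by the vanishing of $\lambda$ and the rank of $m$.

Let $M$ be co-calibrated. Then $A=\kappa=0$, and $\lambda$ is constant by (6). If $\lambda\ne0$, the rescaling in the proof of Theorem 1 is constant, so $M$ is locally homothetic to $\mathcal B$ or $\mathcal C$.

If $\lambda=0$, then by Proposition 8 and Corollary 7 each point has a neighbourhood homothetic to an open subset of some $\mathcal R_q$. The rank $q$ of $m$ is therefore locally constant, hence constant. ∎

**Proof of Theorem 3.** All five models occur by Section 4, and the same invariants distinguish them. The case $\lambda\ne0$ follows as above. Let $\lambda=0$. By Corollary 7, it suffices to realise every real $m$ up to $SO(3)\times\mathbb R^*$.

- Rank 0 is realised by $\mathbb R^7$.
- Rank 1 does not occur for a real traceless symmetric matrix.
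- The elements of rank 2 have eigenvalues $(c,-c,0)$ and form one orbit. It is realised at any point of $\mathcal R_2^{\mathbb R}$, for example $[1+t^4:it]$.
- In rank 3, the normal form (13) has $y\ne0$ and $s=-x/y\neq\pm1$. At the point $[1+st^2:t^3+st]\in\mathcal R_3^{\mathbb R}$ we have $U=1-st^2/(1-s^2)$. The first five coefficients of $2U/Q$ are $\frac2{1-s^2}(-s,0,1,0,-s)$, a nonzero real multiple of (13).

This proves the local classification.

Now suppose that $g$ is complete, $\lambda=0$, and $m\ne0$ at some point. The connection $D$ is metric, so its geodesics have constant speed and exist for all time. Start from a frame in which (13) holds. Transport it in parallel along the geodesic whose velocity is the real sextic $t-t^5$.

By (7), $\dot m_k=N_k$ evaluated on this velocity. For $m$ of the form (13), this evaluation gives $a=\frac23x-yt^2-xt^4$ and
$$N_1=N_5=\tfrac12y^2-\tfrac16x^2,\qquad N_3=\tfrac13xy,\qquad N_2=N_4=0 .$$
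So the form (13) is preserved, and $\zeta=x+i\sqrt3\,y$ satisfies $\dot\zeta=-\frac16\bar\zeta^{\,2}$. For $\rho=\operatorname{Re}\zeta^3$ we obtain
$$\dot\rho=-\tfrac12|\zeta|^4\le-\tfrac12|\rho|^{4/3}.$$
Since $\dot\rho(0)<0$, the function $\rho$ is nonzero at some time. It then blows up in finite time, forwards if it is negative and backwards if it is positive. This is a contradiction.

Only the three homogeneous models remain, and they are complete. A local isometry between complete, simply connected, analytic Riemannian manifolds extends to a global isometry [KN, Chapter VI, §6]. Applied to the universal covers, the extension preserves the $SO(3)$-structure by analyticity. ∎

**Remark.** Lemmas 4 and 5, Proposition 6 and Corollary 7 hold with the same proofs for smooth structures of split signature, where the $\omega_k$ are real. A co-calibrated twistorial structure of this kind is therefore analytic, and is locally homothetic to a real form of one of the six models of Theorem 2.
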